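# Uniqueness and global regularity for the three-dimensional Zakharov–Kuznetsov equation in a bounded domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saut and Temam, and Saut, Temam and Wang, constructed global weak solutions of the three-dimensional Zakharov–Kuznetsov equation in a slab and in a box. Their uniqueness was left open, and global regular solutions were known only for small data. We prove that, for arbitrary $L^2$ data, these weak solutions are unique, depend on the data in a locally Lipschitz way, and are strong solutions for all positive times. We also prove pathwise uniqueness for the three-dimensional stochastic equation, and uniqueness of weighted $L^2$ solutions in an infinite channel.

## 1. Introduction

We study

$$u_t+\Delta u_x+cu_x+uu_x=f\quad\text{in }(0,T)\times D,\qquad u(0)=u_0,\tag{1}$$

$$u|_{x=0}=u|_{x=1}=u_x|_{x=1}=0,\tag{2}$$

where $c\in\mathbb R$ and $D=(0,1)_x\times\Omega_y$. Other lengths in $x$ follow by scaling.

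Throughout, $\Omega=\Omega_1\times\Omega_2$. Each $\Omega_i$ is the real line, a circle, or a bounded interval with a Dirichlet or Neumann condition at each end.

### Previous results

* Saut and Temam [ST] treated $\Omega=\mathbb R^2$. Saut, Temam and Wang [STW] treated a square with Dirichlet or periodic conditions. They constructed global weak solutions in $L^\infty_tL^2\cap L^2_tH^1$. They proved uniqueness only for the two-dimensional equation.
* Wang [W1] proved local existence of strong solutions in the box. Global existence and uniqueness of regular solutions in three dimensions is recorded as open in [W2]. Larkin [L] and Larkin–Padilha [LP] obtained them under smallness assumptions.
* Glatt-Holtz, Temam and Wang [GTW] constructed martingale solutions of the stochastic problem in dimensions two and three. They proved pathwise uniqueness in dimension two.
* When $x$ ranges over $\mathbb R$ or $\mathbb R_+$, Faminskii [F1, F2] proved existence for weighted $L^2$ data, and uniqueness at the weighted $H^1$ level.
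* On $\mathbb R^3$, Herr and Kinoshita [HK] proved global well-posedness in $L^2$ by Fourier restriction methods. Their result does not cover boundary conditions.

The class $L^\infty_tL^2\cap L^2_tH^1$ is Leray's class for the three-dimensional Navier–Stokes equations. The energy method fails here in the same way: it requires $u_x\in L^4_tL^2$.

### Notation and weak solutions

Put $\mathcal L=\Delta\partial_x+c\partial_x$ and $H=L^2(D)$, with norm $\|\cdot\|$. We write $\|\cdot\|_q$ for an $L^q$ norm and $\|\cdot\|_{p,q}$ for the norm of $L^pL^q=L^p_tL^q_{x,y}$.

Let $B=-\Delta_y\ge0$ with the chosen boundary conditions. Fourier series or integrals turn $B$ into multiplication by $\lambda\ge0$, and $\operatorname{Dom}B^{k/2}\subset H^k(\Omega)$. Let $H_\Lambda$ be the range of $\Pi_\Lambda=1_{[0,\Lambda]}(B)$. Set

$$V=H^1_0(0,1;L^2(\Omega))\cap L^2(0,1;\operatorname{Dom}B^{1/2})\subset H^1(D),$$

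$$X(s,T)=C([s,T];H)\cap L^2(s,T;V)\cap L^4((s,T)\times D),\qquad X_T=X(0,T).$$

Let $\Phi_\Lambda$ consist of those $\varphi\in H^3(0,1;H_\Lambda)$ with $\varphi|_{x=0}=\varphi|_{x=1}=\varphi_x|_{x=0}=0$, and let $\Phi=\bigcup_\Lambda\Phi_\Lambda$.

A *weak solution* of

$$u_t+\mathcal Lu=f+F_x,\qquad u(0)=u_0,\tag{3}$$

with our boundary conditions is a function $u\in L^2(0,T;H)$ such that

$$\int_0^T\!\!\int_D\big[u(\varphi_t+\mathcal L\varphi)+f\varphi-F\varphi_x\big]+\int_Du_0\varphi(0)=0\tag{4}$$

for all $\Lambda$ and all $\varphi\in C^1_c([0,T);\Phi_\Lambda)$. For (1)–(2), take $F=-u^2/2$. Solutions are real-valued.

The solutions of [ST, STW] satisfy (4). Indeed, pair the equation with $\theta(t)\psi(y)$, where $\psi\in H_\Lambda$. This gives an ordinary differential equation for $U(x)=\iint u\theta\psi\,dy\,dt$, with $U\in H^3$ and $U(0)=U(1)=U'(1)=0$. Integration by parts gives (4) for product test functions, and these span a dense set.

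### New results

**Theorem 1 (uniqueness and well-posedness).** Let $T>0$, $u_0\in H$ and $f\in L^1(0,T;H)$. Then (1)–(2) has exactly one weak solution in

$$L^\infty(0,T;L^2(D))\cap L^2(0,T;L^4(D)).$$

It belongs to $X_T$, and the map $(u_0,f)\mapsto u\in X_T$ is Lipschitz on bounded sets.

Since $H^1(D)\subset L^4(D)$, the three-dimensional weak solutions of [ST] and [STW] are unique.

Let $A$ be $\mathcal L$ with the boundary conditions. Its domain consists of the $u\in H^2(D)$ that satisfy those conditions and have $\Delta u_x\in H$ (see Section 3 and Lemma 8).

**Theorem 2 (global regularity for large data).** Let $f\in W^{1,1}(0,T;H)$, and let $u$ be the solution in Theorem 1.

(a) If $u_0\in\operatorname{Dom}A$, then $u\in C([0,T];\operatorname{Dom}A)\subset C([0,T];H^2(D))$ and $u_t\in X_T$. If also $f\in L^2(0,T;V)$, then $u\in L^2(0,T;H^3(D))$.

(b) For every $u_0\in H$, the conclusions of (a) hold on $[s,T]$ for every $s>0$. Moreover, $\|u_t(t)\|\le Ct^{-3/2}$.

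(c) If $f=0$ and $\Omega$ has no boundary, then $u\in C^\infty((0,\infty)\times\overline D)$ for every $u_0\in H$.

Next let $\Omega$ have finite measure. Let $\mathcal W$ be a cylindrical Wiener process on a separable Hilbert space $\mathfrak U$, over a filtration satisfying the usual conditions. Let $\sigma$ be a Lipschitz map from $H$ to the Hilbert–Schmidt operators $\mathfrak U\to H$, and let $f\in L^1(0,T;H)$. Consider

$$du+(\mathcal Lu+uu_x)\,dt=f\,dt+\sigma(u)\,d\mathcal W.\tag{5}$$

A solution is an adapted process whose paths are weakly continuous in $H$ and lie in $L^2(0,T;L^4)$, and which satisfies the time-integrated equation weakly against each $\varphi\in\Phi$.

**Theorem 3 (pathwise uniqueness).** Two solutions of (5) with the same initial value and the same noise are indistinguishable.

Finally, consider (1) on $\mathbb R\times\Omega$. Weak solutions are defined by (4), with test functions compactly supported in $x$. Put $\omega(x)=\min(1,e^x)$.

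**Theorem 4 (infinite channel).** Let $\alpha>5/4$. For given data, there is at most one weak solution on $\mathbb R\times\Omega$ with $(1+x_+)^\alpha u\in L^\infty L^2$ and $\omega u\in L^1L^4$.

For rectangular $\Omega$, this class contains the solutions constructed in [F1, Theorem 1.1] from data with $(1+x_+)^\alpha u_0\in L^2$. We do not treat cross-sections with curved boundary.

### Method

We start from the idea of Faminskii and Baykova [FB], which goes back to Kato [K] and Kruzhkov–Faminskii. A weight increasing in $x$ makes the equation dissipative in *all* space variables, and this can replace the dispersive estimates that are lost in a strip.

We show that the same weight also restores those estimates. It makes the fundamental solution decay exponentially in $y$ while preserving its oscillation, so lateral reflections can be summed without loss. The walls $x=0,1$ then contribute one travelling wave and two boundary layers, which we estimate separately.

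The kernel calculation is a weighted version of the one on $\mathbb R^3$ by Linares and Saut [LS]; see [G] for the $L^4$ estimate there. Combining local smoothing with dispersion is familiar from Schrödinger equations [StT]. The use of characteristic roots for boundary terms follows [BSZ, F3].

Implicit constants may depend on $\Omega$ and $c$.

## 2. Weighted dispersive estimates on $\mathbb R\times\Omega$

We use van der Corput's lemma [S, Ch. VIII]. If $\vartheta$ is real and $|\vartheta'''|\ge\delta$ on an interval $J$, then

$$\Big|\int_Je^{i\vartheta}a\Big|\lesssim\delta^{-1/3}\Big(\sup_J|a|+\int_J|a'|\Big).$$

**Lemma 1.** Let $m=1-i\xi$, $t>0$, $b\ge0$, $x\in\mathbb R$ and $k\in\{0,1\}$. Then

$$\Big|\int_{\mathbb R}m^{k-1}e^{ix\xi+tm^3-b/m}\,d\xi\Big|\lesssim t^{-k/3}e^{2t-2\sqrt{tb}}.$$

*Proof.* The exponential equals $e^ta(\xi)e^{i\vartheta(\xi)}$, where

$$a=\exp\Big(-3t\xi^2-\frac b{1+\xi^2}\Big),\qquad \vartheta=(x-3t)\xi+t\xi^3-\frac{b\xi}{1+\xi^2}.$$

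Since $t(1+\xi^2)+b/(1+\xi^2)\ge2\sqrt{tb}$, we have

$$a(\xi)\le a_*e^{-2t\xi^2},\qquad a_*:=e^{t-2\sqrt{tb}}.\tag{6}$$

This proves the lemma for $t\ge1$.

Let $t<1$. The function $\log a$ is concave in $\xi^2$, so $a$ has total variation at most $4a_*$. The region $|\xi|\le3$ contributes $O(a_*)$. For $|\xi|\ge3$,

$$\vartheta'''=6t+6b\,\frac{\xi^4-6\xi^2+1}{(1+\xi^2)^4}\gtrsim t+b\xi^{-4}.$$

Van der Corput's lemma now proves the case $k=1$.

For $k=0$, put $K_1=\max(3,t^{-1/3})$ and split $|\xi|\ge3$ into three regions.

* The region $|\xi|\ge K_1$ contributes $O(t^{-1/3}a_*/K_1)=O(a_*)$.
* In $3\le|\xi|\le\min(b,K_1)$, a dyadic piece $|\xi|\sim K$ contributes $O((bK^{-4})^{-1/3}a_*/K)=O(a_*(K/b)^{1/3})$. These contributions sum to $O(a_*)$.
* The remaining region is $\max(3,b)\le|\xi|\le t^{-1/3}$. If it is nonempty, then $tb\le1$ and $a_*\sim1$. There the integrand equals
$$i\xi^{-1}e^{ix\xi}+O\big(t\xi^2+(1+b)\xi^{-2}\big).$$
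The error has integral $O(1)$. So does the main term, because the region is symmetric and the integrals of $\sin(x\xi)/\xi$ over intervals are uniformly bounded. ∎

For $0<\mu\le1$, let $W_\mu(t)$ be the operator on $\mathbb R\times\Omega$ with symbol $\exp(tm^3-tm\lambda)$, where now $m=\mu-i\xi$. This is the free flow conjugated by a weight:

$$W_\mu(t)=e^{\mu x}e^{-t\Delta\partial_x}e^{-\mu x}.$$

**Lemma 2.** For $t>0$ and $2\le q\le\infty$,

$$\|W_1(t)\|_{L^{q'}\to L^q}\lesssim t^{-(1-2/q)}e^{2t},\tag{7}$$

$$\|(\partial_x-\mu)W_\mu(t)\|_{L^{4/3}\to L^4}\lesssim\mu^{-5/4}t^{-11/12}e^{2t}.\tag{8}$$

*Proof.* For $\Omega=\mathbb R^2$, the kernel of $(\mu-\partial_x)^kW_\mu(t)$ is

$$\frac1{8\pi^2t}\int m^{k-1}\exp\Big(ix\xi+tm^3-\frac{|y|^2}{4tm}\Big)d\xi .$$

Substitute $\xi\to\mu\xi$ and apply Lemma 1 with time $\mu^3t$ and $b=|y|^2/(4\mu t)$. The kernel is $O(t^{-1-k/3}e^{2t}e^{-\mu|y|})$.

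For general $\Omega$ and $\operatorname{Re}z>0$, the kernel $e^{-zB}(y,y')$ is a signed sum of Euclidean heat kernels over the images $y''$ of $y'$. The images form a bounded number of translates of a fixed lattice of rank at most two. Hence $\sum_{y''}e^{-\mu|y-y''|}\lesssim\mu^{-2}$. By (6), we may interchange the sum and the $\xi$-integral. Therefore

$$\|(\partial_x-\mu)^kW_\mu(t)\|_{L^1\to L^\infty}\lesssim\mu^{-2}t^{-1-k/3}e^{2t}.$$

The symbol has modulus at most $|m|^ke^{t\mu^3-3t\mu\xi^2}$, so the $L^2$ operator norm is $O((\mu t)^{-k/2}e^{2t})$. Interpolation gives (7) and (8). ∎

The exponent $11/12$ is less than $1$, which is what will give uniqueness. The corresponding exponent for the three-dimensional heat flow is $5/4$.

Fix $\gamma=3+|c|$ and let $\tau$ be dual to $t$. Put

$$P(r)=r^3-(\lambda-c)r+\gamma+i\tau,\qquad Q=P(i\xi-1),$$

$$p=\operatorname{Re}Q=\gamma-c-1+3\xi^2+\lambda\sim1+\xi^2+\lambda.$$

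Let $R_0$ be the multiplier $1/Q$ on $\mathbb R_t\times\mathbb R_x\times\Omega$. Explicitly,

$$R_0g(t)=\int_0^\infty e^{-(\gamma-c)s}e^{-cs\partial_x}W_1(s)g(t-s)\,ds,$$

where $e^{-cs\partial_x}$ is a translation. Let $\mathcal F$ denote the unitary Fourier transform in all variables.

**Lemma 3.**

(a) $\|R_0g\|_{4,4}\lesssim\|g\|_{4/3,4/3}$.

(b) If $g$ is supported in $0\le t\le T\le1$, then $\|(\partial_x-1)R_0g\|_{L^2(0,T;L^4)}\lesssim T^{1/12}\|g\|_{2,4/3}$.

(c) $\|z\|_{4,4}+\|z\|_{2,10}\lesssim\|p^{-1/2}Q\,\mathcal Fz\|_2$.

*Proof.* Part (a) follows from (7) with $q=4$ and the Hardy–Littlewood–Sobolev inequality. Part (b) follows from (8) and Young's inequality. Likewise, $R_0$ maps $L^2L^{10/9}$ to $L^2L^{10}$, because $s^{-4/5}e^{-s}$ is integrable on $(0,\infty)$.

For (c), let $K$ be the bounded multiplier $p^{1/2}/Q$, and let $Y$ be $L^4L^4$ or $L^2L^{10}$. Since $p/|Q|^2=\operatorname{Re}(1/Q)$,

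$$\|K^*g\|_2^2=\operatorname{Re}\langle R_0g,g\rangle\lesssim\|g\|_{Y'}^2\qquad(g\in L^2\cap Y').$$

Thus $K:L^2\to Y$ is bounded, which is (c). ∎

## 3. Estimates with the boundary conditions

Let $A_\lambda=\partial_x^3-(\lambda-c)\partial_x$ act on the functions in $H^3(0,1)$ satisfying (2). Its adjoint is $-\partial_x^3+(\lambda-c)\partial_x$, with conditions $\varphi(0)=\varphi(1)=\varphi'(0)=0$. Integration by parts shows that both operators are accretive. By the Lumer–Phillips theorem, $-A_\lambda$ generates a contraction semigroup.

We define $A$ as the direct integral of the $A_\lambda$. Then $e^{-tA}$ is a contraction semigroup on $H$.

For classical solutions of $u_t+Au=g$ with values in $H^3(0,1;H_\Lambda)$, and for $\rho=1$ or $\rho=1+x$, integration by parts gives the smoothing identity

$$\frac d{dt}\int_D\rho u^2+\rho'\int_D\big(3u_x^2+|\nabla_yu|^2-cu^2\big)+\int_\Omega u_x^2|_{x=0}=2\int_D\rho ug.\tag{9}$$

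Let $\mathcal G$ be the span of the products $\theta(t)\chi(x)\psi_1(y_1)\psi_2(y_2)$, where $\theta\in C_c^\infty(0,T)$ and $\chi\in C_c^\infty(0,1)$. Here $\psi_i$ is an eigenfunction if $\Omega_i\ne\mathbb R$, and has Fourier transform in $C_c^\infty$ if $\Omega_i=\mathbb R$. This space is dense in $L^1H$, $L^2H$, $L^2H\cap L^{4/3}L^{4/3}$ and $L^2H\cap L^2L^{4/3}$.

For $g\in\mathcal G$, put

$$Rg(t)=\int_{-\infty}^te^{-(t-s)A}g(s)\,ds .$$

This function vanishes for $t$ near or below $0$. It is smooth in $t$, with bounded derivatives, with values in some $H^3(0,1;H_\Lambda)$.

**Proposition 4.** For $T\le1$ and $g\in\mathcal G$, with norms over $(0,T)\times D$,

$$\|Rg\|_{4,4}\lesssim\|g\|_{4/3,4/3},\tag{10}$$

$$\|\partial_xRg\|_{2,4}\lesssim T^{1/48}\|g\|_{2,4/3}.\tag{11}$$

In the rest of this section, a hat denotes the unitary transform in $(t,y)$. Define $\kappa\in\mathbb R$ and $N\ge1$ by

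$$\kappa^3+\lambda\kappa=\tau,\qquad N=(1+\kappa^2+\lambda)^{1/2}.$$

Then $|\tau|\le N^3$. For measurable functions $r$ and $h$ of the variables dual to $(t,y)$, define $E_rh$ on $\mathbb R\times D$ by $\widehat{E_rh}=e^{rx}h$.

**Lemma 5.**

(a) *Boundary layers.* If $\operatorname{Re}r\le-N/4$ and $|r|\lesssim N$ on the support of $h$, then

$$\|E_rh\|_{4,4}\lesssim\|Nh\|_2,\qquad\|E_rh\|_{2,4}\lesssim\|N^{1/4}h\|_2.$$

(b) *Travelling waves.* If $|r-i\kappa|\le1$ on the support of $h$, then

$$\|E_rh\|_{4,4}\lesssim\|Nh\|_2,\qquad\|E_rh\|_{2,4}\lesssim\|N^{5/8}h\|_2.$$

*Proof.* (a) Extend to $x\in\mathbb R$ by $\hat z=e^{r|x|}h$. The function $e^{r|x|}$ has $L^2$ norm $O(N^{-1/2})$, and its derivative has $L^2$ norm $O(N^{1/2})$.

Let $\mathcal H=\operatorname{Dom}(1-\partial_x^2+B)^{3/8}$, which embeds in $L^4(\mathbb R\times\Omega)$ by Sobolev's inequality. Since $\lambda\le N^2$ and $|\tau|\le N^3$,

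$$\|z\|_{L^2(\mathbb R;\mathcal H)}\lesssim\|N^{1/4}h\|_2,\qquad\|z\|_{H^{1/4}(\mathbb R;\mathcal H)}\lesssim\|Nh\|_2.$$

Now use $H^{1/4}(\mathbb R;\mathcal H)\subset L^4(\mathbb R;\mathcal H)$.

(b) Extend by $\hat z=\chi(x)e^{rx}h$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,1]$. Then $|\mathcal Fz|\lesssim\langle\xi-\kappa\rangle^{-10}|h|$.

Since $P(i\kappa)=\gamma+ic\kappa$, Taylor's formula gives $|Q|\lesssim N^2\langle\xi-\kappa\rangle^3$. Also $p^{-1/2}\lesssim N^{-1}\langle\xi-\kappa\rangle$. Lemma 3(c) therefore gives

$$\|E_rh\|_{4,4}+\|E_rh\|_{2,10}\lesssim\|Nh\|_2.$$

By Plancherel's theorem, $\|E_rh\|_{2,2}\lesssim\|h\|_2$. Complex interpolation with parameter $5/8$ completes the proof, since $\frac14=\frac38\cdot\frac12+\frac58\cdot\frac1{10}$. ∎

*Proof of Proposition 4.*

**Step 1: subtraction of the whole-line solution.** Let $\tilde g=e^{-\gamma t}g$, extended by zero. On $\mathbb R\times D$, write

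$$e^{-\gamma t}Rg=v+z,\qquad v=e^{-x}R_0(e^x\tilde g).$$

The exponential factors are bounded above and below on $(0,T)\times D$. By Lemma 3(a),(b), $v$ satisfies the bounds in (10) and (11). It remains to bound $z$.

Write $\hat g$ for the transform of $\tilde g$. Then

$$\hat v(x)=\int_0^1G(x-x')\hat g(x')\,dx',\qquad G(x)=\frac1{2\pi i}\int_{\operatorname{Re}r=-1}\frac{e^{rx}}{P(r)}\,dr,$$

and

$$P(\partial_x)\hat z=0,\qquad\big(\hat z(0),\hat z(1),\hat z'(1)\big)=-\big(\hat v(0),\hat v(1),\hat v'(1)\big).\tag{12}$$

Split $z=z^{\rm lo}+z^{\rm hi}$ according to whether $N\le N_0$ or $N>N_0$. The constant $N_0$ is fixed in Step 3.

**Step 2: low frequencies.** For $N\le N_0$, the pair $(\tau,\lambda)$ lies in a compact set, and $|Q|\gtrsim\langle\xi\rangle^3$. Thus $G$ and $G'$ are uniformly bounded on $[-1,1]$.

Problem (12) is uniquely solvable, because $A_\lambda$ is accretive and $\gamma>0$. By continuity in $(\tau,\lambda)$,

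$$\|\hat z\|_{C^1[0,1]}\lesssim\int_0^1|\hat g|\,dx.$$

The multiplier $1_{N\le N_0}$ maps $L^2(\mathbb R_t\times\Omega)$ to $L^4$ by Sobolev's inequality. By duality it maps $L^{4/3}$ to $L^2$. Minkowski's inequality gives

$$\|z^{\rm lo}\|_{4,4}+\|z^{\rm lo}_x\|_{4,4}\lesssim\|g\|_{4/3,4/3}\le T^{1/4}\|g\|_{2,4/3}.$$

This suffices for both estimates.

**Step 3: the roots.** The polynomial $r^3-\lambda r+i\tau$ has the roots

$$i\kappa,\qquad-\tfrac i2\kappa\pm\big(\tfrac34\kappa^2+\lambda\big)^{1/2}.$$

For large $N$, it has modulus $\gtrsim N^2$ on the circles of radius $1/2$ about these roots. On those circles it differs from $P$ by $cr+\gamma=O(N)$.

By Rouché's theorem we can fix $N_0\ge8$ so that, for $N>N_0$, the polynomial $P$ has simple roots $r_0,r_+,r_-$ with

$$|r_0-i\kappa|<\tfrac12,\qquad\pm\operatorname{Re}r_\pm\ge N/4,\qquad|r_j|\lesssim N,\qquad|P'(r_j)|\sim N^2.$$

By the residue theorem,

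$$G(x)=\frac{e^{r_-x}}{P'(r_-)}\quad(x>0),\qquad G(x)=-\frac{e^{r_0x}}{P'(r_0)}-\frac{e^{r_+x}}{P'(r_+)}\quad(x<0).$$

On $\{N>N_0\}$, define

$$g_0=\int_0^1e^{-r_0x}\hat g\,dx,\qquad g_+=\int_0^1e^{-r_+x}\hat g\,dx,\qquad g_-=\int_0^1e^{r_-(1-x)}\hat g\,dx.$$

Then

$$\hat v(0)=-\frac{g_0}{P'(r_0)}-\frac{g_+}{P'(r_+)},\qquad\hat v(1)=\frac{g_-}{P'(r_-)},\qquad\hat v'(1)=\frac{r_-g_-}{P'(r_-)}.$$

Put $\beta_0=5/8$ and $\beta_\pm=1/4$. The maps $\tilde g\mapsto g_k$ are the adjoints of $E_{-\bar r_0}$, of $E_{-\bar r_+}$, and of $E_{\bar r_-}$ followed by the reflection $x\mapsto1-x$. Lemma 5 and duality give

$$\|N^{-1}g_k\|_2\lesssim\|g\|_{4/3,4/3},\qquad\|N^{-\beta_k}g_k\|_2\lesssim\|g\|_{2,4/3}.\tag{13}$$

**Step 4: the reflection coefficients.** Write

$$\widehat{z^{\rm hi}}=h_-e^{r_-x}+h_0e^{r_0(x-1)}+h_+e^{r_+(x-1)}.$$

The boundary conditions in (12) become

$$\begin{pmatrix}1&e^{-r_0}&e^{-r_+}\\ e^{r_-}&1&1\\ r_-e^{r_-}/N&r_0/N&r_+/N\end{pmatrix}\begin{pmatrix}h_-\\h_0\\h_+\end{pmatrix}=-\begin{pmatrix}\hat v(0)\\\hat v(1)\\\hat v'(1)/N\end{pmatrix}.$$

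The three entries containing $e^{r_-}$ or $e^{-r_+}$ are $O(e^{-N/4})$. Replacing them by zero gives a bounded block triangular matrix with determinant $(r_+-r_0)/N$. Its inverse is uniformly bounded. In that simplified system, $h_0$ does not depend on $\hat v(0)$, which is the only datum containing $g_0$.

After increasing $N_0$, a Neumann series therefore gives

$$h_j=\sum_kc_{jk}g_k,\qquad|c_{jk}|\lesssim N^{-2},\qquad|c_{00}|\lesssim e^{-N/4}.\tag{14}$$

**Step 5: conclusion.** Lemma 5 applies to each of the three terms of $z^{\rm hi}$, after reflection in $x$ for the last one. With (13) and (14), it gives

$$\|z^{\rm hi}\|_{4,4}\lesssim\sum_j\|Nh_j\|_2\lesssim\sum_k\|N^{-1}g_k\|_2\lesssim\|g\|_{4/3,4/3}.$$

This proves (10).

For (11), note that $\beta_j+\beta_k\le7/8$ unless $j=k=0$. Also $|1+i\tau|^{1/24}\lesssim N^{1/8}$. So (14) gives, for all $j,k$,

$$|1+i\tau|^{1/24}\,|r_j|\,|c_{jk}|\,N^{\beta_j+\beta_k}\lesssim1.$$

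By Lemma 5 and (13),

$$\|(1+\partial_t)^{1/24}z_x^{\rm hi}\|_{2,4}\lesssim\|g\|_{2,4/3}.$$

The operator $(1+\partial_t)^{-1/24}$ is convolution with $t^{-23/24}e^{-t}1_{t>0}/\Gamma(1/24)$, which lies in $L^{48/47}$. By Young's inequality, $\|z_x^{\rm hi}\|_{48/23,\,4}\lesssim\|g\|_{2,4/3}$. Hölder's inequality on $(0,T)$ supplies the factor $T^{1/48}$. ∎

## 4. Weak solutions of the linear problem

**Proposition 6.** Let $T\le1$.

(a) For $u_0\in H$, $f\in L^1H$ and $F\in L^2H$, problem (3) has exactly one weak solution. It lies in $X_T$, and

$$\|u\|_{X_T}\lesssim\|u_0\|+\|f\|_{1,2}+\|F\|_{2,2}.\tag{15}$$

For $\rho=1$ and $\rho=1+x$, it satisfies

$$\int\rho u(t)^2+\rho'\!\int_0^t\!\!\int\big(3u_x^2+|\nabla_yu|^2-cu^2\big)\le\int\rho u_0^2+2\int_0^t\!\!\int\big(\rho fu-F(\rho u)_x\big).\tag{16}$$

If in addition $F_x\in L^{4/3}L^{4/3}$, then

$$\|u\|_{4,4}\lesssim\|u_0\|+\|f\|_{1,2}+\|F_x\|_{4/3,4/3}.\tag{17}$$

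(b) Every weak solution of (3) with $u_0=0$, $f=0$ and $F\in L^2L^{4/3}$ satisfies

$$\|u\|_{2,4}\lesssim T^{1/48}\|F\|_{2,4/3}.\tag{18}$$

*Proof.* Approximate $u_0$ by elements of $\bigcup_\Lambda C_c^\infty((0,1);H_\Lambda)$, and approximate $f,F$ by elements of $\mathcal G$. By (9) and Gronwall's inequality, the corresponding classical solutions converge in $C([0,T];H)\cap L^2V$. The limit is a weak solution. It satisfies (16), and its norm in $C([0,T];H)\cap L^2V$ is bounded as in (15).

Given $g\in\mathcal G$, put $g^\sharp(t,x,y)=g(T-t,1-x,y)$ and $\varphi=(Rg^\sharp)^\sharp$. Then $\varphi$ is an admissible test function, and $\varphi_t+\mathcal L\varphi=-g$. Hence *every* weak solution satisfies

$$\iint ug=\int u_0\varphi(0)+\iint(f\varphi-F\varphi_x).\tag{19}$$

This proves uniqueness. Together with (11), it proves (18).

Applying (9) and (10) to $Rg^\sharp$ gives

$$\|\varphi\|_{\infty,2}^2+\|\varphi_x\|_{2,2}^2\lesssim\|g\|_{4/3,4/3}\|\varphi\|_{4,4}\lesssim\|g\|_{4/3,4/3}^2.$$

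Thus (19) gives the $L^4$ bound in (15). Since $\varphi$ vanishes at $x=0,1$, we may also write $-\iint F\varphi_x=\iint F_x\varphi$. Then (10) gives (17). ∎

Weak solutions that are continuous in $H$ can be restricted to subintervals and concatenated, by inserting time cutoffs in (4).

**Corollary 7.** Let $T>0$ and $\|a\|_{4,4}\le M$. If $z\in X_T$ is a weak solution of

$$z_t+\mathcal Lz=f+(F-az)_x,\tag{20}$$

then

$$\|z\|_{X_T}\le C(M,T)\big(\|z(0)\|+\|f\|_{1,2}+\|F\|_{2,2}\big).$$

The same constant works on subintervals.

*Proof.* Divide $[0,T]$ into $O(1+T+M^4)$ intervals of length at most $1$ on which $\|a\|_{4,4}$ is small. On each, apply (15) and absorb the term $\|az\|_{2,2}\le\|a\|_{4,4}\|z\|_{4,4}$. ∎

## 5. Proof of Theorem 1

**Uniqueness.** Let $u,v\in L^\infty L^2\cap L^2L^4$ be weak solutions with the same data. Their difference $w$ solves (3) with zero data and $F=-(u+v)w/2$. By (18) and Hölder's inequality,

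$$\|w\|_{L^2(0,\delta;L^4)}\le C\delta^{1/48}\|u+v\|_{\infty,2}\,\|w\|_{L^2(0,\delta;L^4)}.$$

So $w=0$ on $(0,\delta)$, with $\delta$ depending only on $\|u+v\|_{\infty,2}$. Then $w$ is a weak solution with zero data starting at time $\delta$. Repeating the argument gives $w=0$ on $(0,T)$.

**Local existence.** Let $u_{\rm lin}$ solve (3) with $F=0$. Let $\mathcal Tv$ solve (3) with $F=-v^2/2$. By (15), on an interval $(0,\delta)$ with $\delta\le1$,

$$\|\mathcal Tv-u_{\rm lin}\|_{4,4}\lesssim\|v\|_{4,4}^2,\qquad\|\mathcal Tv-\mathcal T\tilde v\|_{4,4}\lesssim\|v+\tilde v\|_{4,4}\|v-\tilde v\|_{4,4}.$$

Choose $\delta$ so that $\|u_{\rm lin}\|_{4,4}$ is small. Then $\mathcal T$ is a contraction on a small ball of $L^4L^4$. Its fixed point lies in $X_\delta$.

**A priori bounds.** Let $u\in X_{T'}$ be a solution, with $T'\le T$. In (16), the nonlinear term is

$$\int u^2(\rho u)_x=\tfrac23\rho'\int u^3 .$$

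Taking $\rho=1$ gives $\|u\|_{\infty,2}\le M:=\|u_0\|+2\|f\|_{1,2}$. Taking $\rho=1+x$, and using $\int|u|^3\lesssim\|u\|^{3/2}\|u\|_V^{3/2}$ and Young's inequality, gives $\|u\|_{L^2V}\le C(M,T)$.

On any interval $I$ of length at most $1$, (17) gives

$$\|u\|_{L^4(I\times D)}\le CM+C\|u_x\|_{L^2(I\times D)}\|u\|_{L^4(I\times D)}.$$

Divide $[0,T']$ into at most $C(M,T)$ such intervals on which $C\|u_x\|_{L^2(I\times D)}\le1/2$. It follows that $\|u\|_{X_{T'}}\le C(M,T)$.

**Continuation.** Let $T^*\le T$ be the maximal existence time. The bound just proved gives $u^2\in L^2(0,T^*;H)$. Proposition 6(a) then gives $u\in X_{T^*}$. If $T^*<T$, we could restart from $u(T^*)$. Thus $T^*=T$.

**Lipschitz dependence.** Apply Corollary 7 to the difference of two solutions $u,v$, with $a=(u+v)/2$. ∎

## 6. Proof of Theorem 2

We need one stationary lemma and one smoothing lemma.

**Lemma 8.**

(a) $\operatorname{Dom}A$, with its graph norm, embeds in $H^2(D)\cap V$.

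(b) Suppose $u\in V$, $h\in H$, and $-\int u\mathcal L\varphi=\int(h-uu_x)\varphi$ for all $\varphi\in\Phi$. Then $u\in\operatorname{Dom}A$. On the set of such pairs, the map $(u,h)\mapsto u$ is continuous from $V\times H$ to $\operatorname{Dom}A$.

*Proof.* (a) Let $J=(\gamma+A)^{-1}$ and $u=Jk$ with $k\in H$. Hats now denote the transform in $y$. The stationary form of (9) gives, with norms in $L^2(0,1)$,

$$(1+\lambda)\|\hat u\|^2+\|\hat u'\|^2\le2\operatorname{Re}\int_0^1(1+x)\hat k\,\overline{\hat u}\,dx.\tag{21}$$

Hence $(1+\lambda)\|\hat u\|+(1+\lambda)^{1/2}\|\hat u'\|\lesssim\|\hat k\|$.

The function $\hat u''-(\lambda-c)\hat u$ has derivative $\hat k-\gamma\hat u$. Its average against a fixed bump function is $O(\|\hat k\|)$, by integration by parts. So its $L^2$ norm is $O(\|\hat k\|)$, and

$$(1+\lambda)\|\hat u\|+(1+\lambda)^{1/2}\|\hat u'\|+\|\hat u''\|\lesssim\|\hat k\|.\tag{22}$$

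This proves (a).

(b) Integrating (21) over the spectral variable gives $\|Jk\|_V^2\lesssim\|k\|_{6/5}\|Jk\|_6$. So $J$ extends to a bounded map $L^{6/5}\to V$. Thus $\partial_xJ$ maps $L^{6/5}$ to $L^2$ and, by (a), $L^2$ to $L^6$. By interpolation, it maps $L^{3/2}$ to $L^3$.

For $k\in H+L^{6/5}$ and $\varphi\in\Phi$, we have $\int Jk\,(\gamma-\mathcal L)\varphi=\int k\varphi$. Moreover, $(\gamma-\mathcal L)\Phi_\Lambda=L^2(0,1;H_\Lambda)$, and the union of these spaces is dense in $H$. The hypothesis therefore implies

$$u=J(\gamma u+h)-J(uu_x).$$

Since $u\in V$, we have $uu_x\in L^{6/5}\cap L^{3/2}$. The formula gives $u_x\in L^3$. Hence $uu_x\in L^2$ and $u\in\operatorname{Dom}A$. Each step is continuous in $(u,h)$. ∎

**Lemma 9.** Let $z\in X_T$ solve (20), with $\|a\|_{4,4},\|f\|_{1,2},\|F\|_{2,2}\le M$. Suppose that

$$\Big|\int z(t)\varphi\Big|\le M\|\varphi\|_{H^3(D)}\qquad(\varphi\in\Phi,\ 0\le t\le T).\tag{23}$$

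Then $\|z\|_{X(s,T)}\le C(M,T)s^{-3/2}$ for $0<s<T$.

*Proof.* For $z=z(t)\in V$ and $0<\varepsilon<1/4$, define $z_\varepsilon\in\Phi$ as follows. Apply $\Pi_{\varepsilon^{-2}}$, extend by zero in $x$, and mollify in $x$ at scale $\varepsilon$. Then cut off smoothly at distance $\varepsilon$ from $x=0,1$. Using Poincaré's inequality near the endpoints, we get

$$\|z-z_\varepsilon\|\lesssim\varepsilon\|z\|_V,\qquad\|z_\varepsilon\|_{H^3}\lesssim\varepsilon^{-3}\|z\|.$$

Write $\|z\|^2=\int z(z-z_\varepsilon)+\int zz_\varepsilon$. By (23), $\|z\|\lesssim\varepsilon\|z\|_V+M\varepsilon^{-3}$. Optimizing in $\varepsilon$ gives

$$n(t):=1+\|z(t)\|\le C(1+\|z(t)\|_V)^{3/4}.$$

Put $Y(s)=\int_s^Tn^{8/3}\,dt$. Corollary 7 on $[s,T]$ gives

$$Y(s)\le Cn(s)^2=C(-Y'(s))^{3/4}.$$

Thus $(Y^{-1/3})'\ge1/C$, so $Y(s)\le Cs^{-3}$. Hence some $s'\in(s/2,s)$ has $n(s')\le Cs^{-3/2}$. Apply Corollary 7 on $[s',T]$. ∎

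Write $D_hu=(u(\cdot+h)-u)/h$ for the difference quotient in time. It solves (20) on $[0,T-h]$, with $a=(u(\cdot+h)+u)/2$, $F=0$ and forcing $D_hf$. We have $\|D_hf\|_{1,2}\le\|f_t\|_{1,2}$.

**Proof of (a).** By Lemma 8(a), $f_0:=Au_0+u_0\partial_xu_0$ lies in $H$. The constant function $u_0$ solves (1)–(2) with forcing $f_0$. Lipschitz dependence on $[0,h]$ gives

$$\|u(h)-u_0\|\le C\|f-f_0\|_{L^1(0,h;H)}\le C'h.$$

By Corollary 7, $D_hu$ is bounded in $X_{T-h}$. Hence $u_t\in L^\infty H\cap L^2V\cap L^4L^4$.

Test (4) with $\varphi_t$, for $\varphi$ smooth in time, and integrate by parts. This shows that $u_t$ solves (3) with initial value $f(0)-f_0$, forcing $f_t$, and $F=-uu_t\in L^2H$. Proposition 6(a) gives $u_t\in X_T$.

In particular, $u\in C([0,T];V)$ and $f-u_t\in C([0,T];H)$. Lemma 8(b) gives $u\in C([0,T];\operatorname{Dom}A)$.

Since $u\in L^\infty H^2$, we have $uu_x\in L^\infty V$. If $f\in L^2V$, it follows that $(\gamma+A)u\in L^2V$. Multiplying (22) by $(1+\lambda)^{1/2}$ bounds in $L^2H$ every third derivative of $u$ containing a $y$-derivative. The equation then bounds $u_{xxx}$.

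**Proof of (b).** For $\varphi\in\Phi$,

$$\int D_hu(t)\,\varphi=\frac1h\int_t^{t+h}\!\!\int\Big(u\mathcal L\varphi+\tfrac12u^2\varphi_x+f\varphi\Big).$$

Since $\|\varphi_x\|_\infty\lesssim\|\varphi\|_{H^3}$, condition (23) holds uniformly in $h$. Lemma 9 gives $\|u_t(t)\|\le Ct^{-3/2}$.

For almost every $t$, Lemma 8(b) now applies to $u(t)$, with right side $f(t)-u_t(t)$. So $u(t)\in\operatorname{Dom}A$ for almost every $t$. Apply (a) starting from arbitrarily small such times.

**Proof of (c).** The problem is invariant under translations in $(t,y)$. We claim that every derivative $\partial^\nu u$ in these variables lies in $X(s,T)$, for all $0<s<T$.

Assume this for $|\nu|\le n$. Take $|\nu|=n$, and let $z$ be a difference quotient of $\partial^\nu u$ in $t$, $y_1$ or $y_2$. By Leibniz's rule, $z$ solves (20) with $f=0$. Here $a$ is a translate of $u$ or an average of two translates. The term $F$ is a sum of products of two factors. Each factor is, up to translation, a derivative of order at most $n$ or a difference quotient of a derivative of order at most $n-1$. So $a$ is bounded in $L^4L^4$ and $F$ in $L^2H$, away from $t=0$.

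Condition (23) also holds uniformly. For a quotient in $y$, move the quotient onto $\varphi$. For a quotient in $t$, argue as in (b), using $\partial^\nu(u^2)\in L^\infty L^1$.

Lemma 9 puts the derivatives of order $n+1$ in $L^\infty H\cap L^2V\cap L^4L^4$, away from $t=0$. They solve (3) with $F\in L^2H$. So they are weakly continuous in $H$, and lie in $X(s,T)$ by Proposition 6(a). This proves the claim.

Let $\mathcal A_k=\bigcap_jH^k(0,1;H^j((s,T)\times\Omega))$, which is an algebra for $k\ge1$. We have shown that $u\in\mathcal A_1$. The equation

$$u_{xxx}=-u_t-\partial_x(\Delta_yu+cu+u^2/2)$$

shows that $u\in\mathcal A_k$ implies $u\in\mathcal A_{k+2}$. Hence $u$ is smooth up to the boundary. ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Let $w=u-v$ be the difference of two solutions. Define the stopping time

$$\zeta=T\wedge\inf\Big\{t:\ \|u(t)\|+\|v(t)\|+\int_0^t\|w\|_4^2\,ds>M\Big\}.$$

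Almost surely, $\zeta=T$ for all large $M$.

Suppose that, almost surely, $w=0$ on $[0,t_0\wedge\zeta]$. This holds for $t_0=0$. Let $I=(t_0,t_0+\delta)\cap(0,T)$ with $\delta\le1$, and put

$$\mathcal E=\mathbb E\int_{I\cap(0,\zeta)}\|w\|_4^2\,dt\le M.$$

Define

$$\Theta=1_{t<\zeta}\big(\sigma(u)-\sigma(v)\big),\qquad Z(t)=\int_{t_0}^te^{-(t-s)A}\Theta\,d\mathcal W .$$

Since $D$ has finite measure, $\mathbb E\int_I\|\Theta\|_{HS}^2\lesssim\mathcal E$. The Itô isometry, Fubini's theorem and (15) give

$$\mathbb E\int_I\|Z\|^2\lesssim\delta\mathcal E,\qquad\mathbb E\int_I\|Z\|_V^2\lesssim\mathcal E.$$

As $\|Z\|_4^2\lesssim\|Z\|^{1/2}\|Z\|_V^{3/2}$, Hölder's inequality gives $\mathbb E\int_I\|Z\|_4^2\lesssim\delta^{1/4}\mathcal E$.

The stochastic convolution $Z$ solves $dZ+AZ\,dt=\Theta\,d\mathcal W$ weakly against $\operatorname{Dom}A^*\supset\Phi$. Using a countable dense set of test functions, we see that almost every path of $w-Z$ is a weak solution of (3) on $I\cap(0,\zeta)$. Its data are zero, and $F=-(u+v)w/2$.

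Apply (18) pathwise and take expectations:

$$\mathcal E\le C\big(\delta^{1/4}+M^2\delta^{1/24}\big)\mathcal E.$$

So $\mathcal E=0$ for a small deterministic $\delta$ independent of $t_0$. By weak continuity, $w=0$ on $[0,(t_0+\delta)\wedge\zeta]$. Iterate, and then let $M\to\infty$. ∎

**Proof of Theorem 4.** Let $w=u-v$ and $F=-(u+v)w/2\in L^\infty L^1$. Taking Fourier transforms in the weak formulation gives

$$w(t)=\int_0^te^{-(t-s)\mathcal L}\partial_xF(s)\,ds$$

in a Sobolev space of negative order associated with $1-\partial_x^2+B$.

Let $F_j$ be the restriction of $F$ to $x\in I_j$, where $I_0=(-\infty,1)$ and $I_j=[2^{j-1},2^j)$ for $j\ge1$. For this piece take $\mu=2^{-j}$. Then $\omega\le e^{\mu x}$ on $\mathbb R$, and $e^{\mu x}\le e\,\omega$ on $I_j$. Also,

$$e^{\mu x}e^{-t\mathcal L}\partial_xF_j=e^{\mu ct}e^{-ct\partial_x}(\partial_x-\mu)W_\mu(t)(e^{\mu x}F_j).$$

By (8), for $0<t\le T$,

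$$\|\omega e^{-t\mathcal L}\partial_xF\|_4\le C_Tt^{-11/12}\sum_j2^{5j/4}\|\omega F_j\|_{4/3}\le C_{T,\alpha}\,t^{-11/12}\|(1+x_+)^\alpha(u+v)\|_2\,\|\omega w\|_4.$$

The series converges because $\alpha>5/4$. Hence the integrable function $n(t)=\|\omega w(t)\|_4$ satisfies

$$n(t)\le C\int_0^t(t-s)^{-11/12}n(s)\,ds.$$

Integrating gives $\|n\|_{L^1(0,\delta)}\le12C\delta^{1/12}\|n\|_{L^1(0,\delta)}$. So $n=0$ on a short interval of fixed length, and by iteration on $(0,T)$. ∎

## References

[BSZ] J. L. Bona, S. M. Sun, B.-Y. Zhang, *A nonhomogeneous boundary-value problem for the Korteweg–de Vries equation posed on a finite domain*, Comm. PDE 28 (2003), 1391–1436.

[F1] A. V. Faminskii, *An initial-boundary value problem for three-dimensional Zakharov–Kuznetsov equation*, arXiv:1506.07092.

[F2] A. V. Faminskii, *Initial-boundary value problems for the three-dimensional Zakharov–Kuznetsov equation*, Zap. Nauchn. Sem. POMI 536 (2024), 336–378.

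[F3] A. V. Faminskii, *Well-posed initial-boundary value problems for the Zakharov–Kuznetsov equation*, Electron. J. Differential Equations 2008, No. 127.

[FB] A. V. Faminskii, E. S. Baykova, *On initial-boundary value problems in a strip for generalized two-dimensional Zakharov–Kuznetsov equation*, arXiv:1212.5896.

[G] A. Grünrock, *A remark on the modified Zakharov–Kuznetsov equation in three space dimensions*, arXiv:1302.6380.

[GTW] N. Glatt-Holtz, R. Temam, C. Wang, *Martingale and pathwise solutions to the stochastic Zakharov–Kuznetsov equation with multiplicative noise*, arXiv:1307.6803.

[HK] S. Herr, S. Kinoshita, *Subcritical well-posedness results for the Zakharov–Kuznetsov equation in dimension three and higher*, Ann. Inst. Fourier 73 (2023).

[K] T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Adv. Math. Suppl. Stud. 8 (1983), 93–128.

[L] N. A. Larkin, *Global regular solutions for the 3D Zakharov–Kuznetsov equation posed on a bounded domain*, Differential Integral Equations 29 (2016), 775–790.

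[LP] N. A. Larkin, M. Padilha, *To one problem of Saut–Temam for the 3D Zakharov–Kuznetsov equation*, arXiv:1704.04534.

[LS] F. Linares, J.-C. Saut, *The Cauchy problem for the 3D Zakharov–Kuznetsov equation*, Discrete Contin. Dyn. Syst. 24 (2009), 547–565.

[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[ST] J.-C. Saut, R. Temam, *An initial boundary-value problem for the Zakharov–Kuznetsov equation*, Adv. Differential Equations 15 (2010), 1001–1031.

[STW] J.-C. Saut, R. Temam, C. Wang, *An initial and boundary-value problem for the Zakharov–Kuznetsov equation in a bounded domain*, J. Math. Phys. 53 (2012), 115612.

[StT] G. Staffilani, D. Tataru, *Strichartz estimates for a Schrödinger operator with nonsmooth coefficients*, Comm. PDE 27 (2002), 1337–1372.

[W1] C. Wang, *Local existence of strong solutions to the 3D Zakharov–Kuznetsov equation in a bounded domain*, Appl. Math. Optim. 69 (2014), 1–19.

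[W2] C. Wang, *The existence of strong solutions to the 3D Zakharov–Kuznetsov equation in a bounded domain*, arXiv:1310.2867.
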